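\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\title{A Short Proof of the Closed Range Criterion for Integral Operators\\
on Hardy, BMOA and Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panteris characterized the symbols $g\in H^\infty$ for which
$S_gf(z)=\int_0^z f'(w)g(w)\,dw$ has closed range on $H^p$ $(1<p<\infty)$, on $BMOA$
and on the Besov spaces $B^p$ $(1<p<\infty)$. We give a short proof. On $H^p$,
sufficiency follows from Jensen's inequality and necessity from an integration along
a line segment. No result on reverse Carleson measures is used, and the proof covers
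all $0<p<\infty$.
\end{abstract}

\section{Introduction and Preliminaries}

We write $A$ for area measure on the unit disk $\D$ and $m$ for arc length on the unit
circle $\T$, both normalized to have total mass $1$. The space $H^\infty$ of bounded
analytic functions on $\D$ carries the supremum norm. For $0<p<\infty$, an analytic
function $f$ on $\D$ belongs to the Hardy space $H^p$ when
\[
\|f\|_{H^p}^p=\sup_{0\le r<1}\int_\T|f(r\zeta)|^p\,dm(\zeta)<\infty .
\]
The Stolz angle with vertex $\zeta\in\T$ and aperture $\beta\in(0,1)$ is
\[
\Gamma_\beta(\zeta)=\bigcup_{0<t\le1}\{z:|z-(1-t)\zeta|<\beta t\}.
\]
Apart from textbook facts, the only result we use is Calder\'on's area theorem
(see \cite{Calderon,Pavlovic}): if $0<p<\infty$ and $0<\beta<1$, then every analytic
$f$ on $\D$ with $f(0)=0$ satisfies
\begin{equation}\label{area}
\|f\|_{H^p}^p\asymp
\int_\T\Big(\iint_{\Gamma_\beta(\zeta)}|f'|^2\,dA\Big)^{p/2}dm(\zeta).
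\end{equation}
The symbol $\asymp$ means that each side is at most a constant multiple of the other.
In \eqref{area} the constants depend only on $p$ and $\beta$.

For $a\in\D$ let $\psi_a(z)=(a-z)/(1-\overline az)$. This automorphism of $\D$ is its
own inverse, and
\begin{equation}\label{mobius}
|\psi_a'(z)|=\frac{1-|a|^2}{|1-\overline az|^2}=\frac{1-|\psi_a(z)|^2}{1-|z|^2}.
\end{equation}
The space $BMOA$ and the Besov spaces $B^p$, $1<p<\infty$, consist of the analytic
functions for which, respectively,
\begin{align*}
\|f\|_*^2&=|f(0)|^2+\sup_{b\in\D}\iint_\D|f'|^2(1-|\psi_b|^2)\,dA<\infty,\\
\|f\|_{B^p}^p&=|f(0)|^p+\iint_\D|f'(z)|^p(1-|z|^2)^{p-2}\,dA(z)<\infty .
\end{align*}
(The usual norms on $BMOA$ are all equivalent to this one; see
\cite[Chapter VI]{Garnett}.) If $X$ is $H^p$ with $p<\infty$, $BMOA$ or $B^p$, we
identify $X/\mathbb C$ with $X_0=\{f\in X:f(0)=0\}$.

Given $g\in H^\infty$, we study the operator
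\[
S_gf(z)=\int_0^zf'(w)g(w)\,dw .
\]
Since $|(S_gf)'|\le\|g\|_\infty|f'|$, it is bounded on each $X_0$, by \eqref{area} and
the definitions. The symbol $g\equiv0$ gives the closed range $\{0\}$ and has to be
excluded from the criterion below. If $g\not\equiv0$, then $S_g$ is injective on $X_0$.
By the open mapping theorem, which also applies to $H^p_0$ for $p<1$, its range is then
closed exactly when there is $\kappa>0$ with
\begin{equation}\label{below}
\|S_gf\|_X\ge\kappa\|f\|_X,\qquad f\in X_0 .
\end{equation}

For $a\in\D$ and $0<\eta<1$ we consider the pseudo-hyperbolic and euclidean disks
\[
D_\eta(a)=\{z\in\D:|\psi_a(z)|<\eta\},\qquad
\Delta_\eta(a)=\{z:|z-a|<\eta(1-|a|)\}.
\]
Their areas are $\eta^2(1-|a|^2)^2/(1-\eta^2|a|^2)^2$ and $\eta^2(1-|a|)^2$. We have
$\Delta_\eta(a)\subseteq D_\eta(a)$, because $|1-\overline az|\ge1-|a|$. We abbreviate
\[
\Delta(a)=\Delta_{1/4}(a),\qquad
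M_a(u)=\frac1{A(\Delta(a))}\iint_{\Delta(a)}u\,dA .
\]
If $z\in\Delta(a)$ and $b\in\D$, then
\begin{equation}\label{local}
\tfrac34(1-|a|)<1-|z|<\tfrac54(1-|a|),\qquad |\psi_b'(a)|\le4|\psi_b'(z)| .
\end{equation}
For the last inequality, note that $|z-a|<1-|a|\le|1-\overline ba|$, so that
$|1-\overline bz|\le2|1-\overline ba|$.

\section{The closed range criterion on Hardy spaces}

For $c>0$ put $G_c=\{z\in\D:|g(z)|>c\}$. Anderson \cite[Corollary 3.6]{Anderson} deduced
from Luecking's theorem on Bergman spaces \cite{Luecking} that $S_g$ has closed range on
$H_0^2$ precisely when some $G_c$ satisfies a uniform density condition. He expected the
same for other exponents, and Panteris \cite[Theorem 2.2]{Panteris} proved this for
$1<p<\infty$. That result is the equivalence of (i), (ii) and (iii) below.
Aguilar-Hern\'andez and Galanopoulos \cite{AG} later obtained an analogue for analytic
tent spaces.

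For sufficiency, both \cite{Panteris} and \cite{AG} follow Luecking's method: they remove
exceptional sets which depend on $f$ and absorb the resulting errors. For necessity,
\cite{Panteris} splits the area integral of a test function into four parts and
decomposes the Stolz angles dyadically. We replace each of these arguments by a pointwise
inequality, namely \eqref{division} and \eqref{segment}.

We keep from \cite{Panteris} the use of \eqref{area} with two apertures, the accompanying
change in the order of integration, and the function $\psi_a-a$, of which we take powers.
Condition (iv), and the idea of reaching it by testing on $\psi_a$, come from Anderson's
theorem on the Bloch space \cite[Theorem 3.9]{Anderson}. There (iv) is connected with the
density condition through a factorization of $g$ involving interpolating Blaschke
products. We shall not need that theorem.

\begin{theorem}\label{main}
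For $0<p<\infty$ and $g\in H^\infty$, $g\not\equiv0$, these four statements are
equivalent.
\begin{enumerate}
\item[(i)] The range of $S_g:H_0^p\to H_0^p$ is closed.
\item[(ii)] For some $c,\delta>0$ and $\eta\in(0,1)$,
\[
A(G_c\cap D_\eta(a))\ge\delta A(D_\eta(a)),\qquad a\in\D .
\]
\item[(iii)] For some $c,\delta>0$ and $\eta\in(0,1)$,
\[
A(G_c\cap\Delta_\eta(a))\ge\delta A(\Delta_\eta(a)),\qquad a\in\D .
\]
\item[(iv)] For some $c>0$ and $\eta\in(0,1)$, every disk $D_\eta(a)$ meets $G_c$.
\end{enumerate}
\end{theorem}

None of these statements changes when $g$ is multiplied by a nonzero constant, so
\emph{from now on we assume that $\|g\|_\infty=1$}.

The proof uses two lemmas. The first bounds the means of $\log(1/|g|)$, and the second
uses this bound to divide by $g$. Estimating a quotient of analytic functions through
logarithmic means is a classical device, and the subharmonicity of $\log|h|$ for analytic
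$h$ also underlies \cite[Lemma 1]{Luecking}. The gain here comes from applying it to the
symbol as well.

\begin{lemma}\label{logmean}
If (iv) holds, there is $K>0$ such that $M_a\big(\log\frac1{|g|}\big)\le K$ for all
$a\in\D$.
\end{lemma}

\begin{proof}
Choose $b\in D_\eta(a)\cap G_c$. By \eqref{local} and \eqref{mobius}, for
$z\in\Delta(a)$,
\[
|\psi_b'(z)|\ge\frac{1-|\psi_b(a)|^2}{4(1-|a|^2)}\ge\frac{1-\eta^2}{8(1-|a|)} .
\]
The function $u=\log(1/|g|)$ is nonnegative and superharmonic, and so is
$u\circ\psi_b$. Hence
\[
\log\frac1c>u(b)\ge\iint_\D u\circ\psi_b\,dA=\iint_\D u\,|\psi_b'|^2\,dA
\ge\frac{(1-\eta^2)^2}{64(1-|a|)^2}\iint_{\Delta(a)}u\,dA .
\]
Thus $K=2^{10}(1-\eta^2)^{-2}\log(1/c)$ will do.
\end{proof}

\begin{lemma}\label{divide}
Assume (iv) and let $K$ be as in Lemma \ref{logmean}. Let $\omega_1,\omega_2\ge0$ be
measurable functions on $\D$ such that $\omega_1(a)\le\omega_2(z)$ whenever
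$z\in\Delta(a)$. Then, for $0<q<\infty$ and $h$ analytic on $\D$,
\[
\iint_\D|h|^q\omega_1\,dA\le3e^{qK}\iint_\D|gh|^q\omega_2\,dA .
\]
\end{lemma}

\begin{proof}
We may assume $h\not\equiv0$. By subharmonicity and Lemma \ref{logmean},
\[
\log|h(a)|\le M_a(\log|h|)\le K+M_a(\log|gh|).
\]
We multiply by $q$, exponentiate and use Jensen's inequality to obtain
\begin{equation}\label{division}
|h(a)|^q\le e^{qK}M_a(|gh|^q),\qquad a\in\D .
\end{equation}
Multiplying by $\omega_1(a)$ and integrating, we get
\[
\iint_\D|h|^q\omega_1\,dA\le e^{qK}\iint_\D|g(z)h(z)|^q\omega_2(z)
\Big[\iint_{\{a:\,z\in\Delta(a)\}}\frac{dA(a)}{A(\Delta(a))}\Big]dA(z).
\]
If $z\in\Delta(a)$, then \eqref{local} gives $|a-z|<(1-|z|)/3$ and
$A(\Delta(a))>(1-|z|)^2/25$. So the bracket is at most $25/9<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(ii) $\Rightarrow$ (iv) and (iii) $\Rightarrow$ (iv). A set of positive area is nonempty,
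and $\Delta_\eta(a)\subseteq D_\eta(a)$.

\medskip
(iv) $\Rightarrow$ (iii) and (iv) $\Rightarrow$ (ii). By Lemma \ref{logmean} and
Chebyshev's inequality, the set where $\log(1/|g|)\ge2K$ occupies at most half of
$\Delta(a)$. With $c'=e^{-2K}$, the formulas for the areas of the two disks give
\[
A(G_{c'}\cap D_{1/4}(a))\ge A(G_{c'}\cap\Delta(a))\ge\tfrac12A(\Delta(a))
\ge\tfrac1{10}A(D_{1/4}(a)).
\]

\medskip
(iv) $\Rightarrow$ (i). If $a\in\Gamma_{1/4}(\zeta)$, then
$\Delta(a)\subseteq\Gamma_{3/4}(\zeta)$. Indeed, $|a-(1-t)\zeta|<t/4$ implies
$1-|a|\le|\zeta-a|<2t$, so the radius of $\Delta(a)$ is less than $t/2$. We can therefore
take for $\omega_1,\omega_2$ in Lemma \ref{divide} the characteristic functions of these
two Stolz angles. For $f\in H_0^p$ and $\zeta\in\T$ this gives
\[
\iint_{\Gamma_{1/4}(\zeta)}|f'|^2\,dA
\le3e^{2K}\iint_{\Gamma_{3/4}(\zeta)}|(S_gf)'|^2\,dA .
\]
Raising to the power $p/2$, integrating over $\T$ and using \eqref{area}, we obtain
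\eqref{below}.

\medskip
(i) $\Rightarrow$ (iv). For $a\in\D$ and $0<\eta<1$ put
\begin{equation}\label{notation}
\varphi_a=\psi_a-a,\qquad
\sigma_\eta(a)=\sup_{D_\eta(a)}|g|=\sup_{|w|<\eta}|g(\psi_a(w))| .
\end{equation}
We must find $\eta$ such that $\inf_a\sigma_\eta(a)>0$. Fix an integer $n\ge2/p$. A change
of variable gives
\[
S_g(\varphi_a^{n+1})(z)=(n+1)\int_a^{\psi_a(z)}(w-a)^n\,g(\psi_a(w))\,dw,\qquad z\in\D .
\]
We integrate along the line segment from $a$ to $\psi_a(z)$, on which
$|w-a|\le|\varphi_a(z)|$. The part of the segment in $|w|<\eta$ has length at most $2$.
The part in $\eta\le|w|<1$ has length at most $2\sqrt{1-\eta^2}$. Indeed, a line at
distance $d$ from $0$ has an arc length parameter $t$ with $|w|^2=d^2+t^2$, and the
annulus confines $t^2$ to an interval of length $1-\eta^2$. Since $|g|\le1$, it follows
that
\begin{equation}\label{segment}
|S_g(\varphi_a^{n+1})(z)|\le
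2(n+1)\big(\sigma_\eta(a)+\sqrt{1-\eta^2}\,\big)\,|\varphi_a(z)|^n,\qquad z\in\D .
\end{equation}

It remains to compare the norms of $\varphi_a^n$ and $\varphi_a^{n+1}$. The substitution
$\xi=\psi_a(\zeta)$ gives
\[
\int_\T|\varphi_a(\zeta)|^s\,dm(\zeta)=\int_\T|\xi-a|^s|\psi_a'(\xi)|\,dm(\xi)
=(1-|a|^2)\int_\T|1-\overline a\xi|^{s-2}\,dm(\xi).
\]
For $s\ge2$ the last integral is at most $2^s$, and by subharmonicity it is at least $1$.
Taking $s=np$ and $s=(n+1)p$, we find
$\|\varphi_a^n\|_{H^p}\le2^n\|\varphi_a^{n+1}\|_{H^p}$. Since $\varphi_a^{n+1}$ is a
nonzero element of $H_0^p$, \eqref{below} and \eqref{segment} now yield
\[
\kappa\le2^{n+1}(n+1)\big(\sigma_\eta(a)+\sqrt{1-\eta^2}\,\big),\qquad a\in\D .
\]
Hence $\inf_a\sigma_\eta(a)>0$ as soon as $\eta$ is close enough to $1$.
\end{proof}

\begin{remark}
Luecking's method gives reverse Carleson inequalities for arbitrary measurable sets
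satisfying the density condition (see \cite{Luecking,AG}). The argument above uses the
analyticity of $g$ and does not reprove those more general inequalities, which the
operator $S_g$ does not require.
\end{remark}

\section{The closed range criterion on BMOA}

Anderson \cite{Anderson} left the case of $BMOA$ open, and Panteris
\cite[Theorem 3.1]{Panteris} settled it with the help of Luecking's theorem. Lemma
\ref{divide} can take the place of that theorem. We keep the normalization
$\|g\|_\infty=1$ and the notation \eqref{notation}.

\begin{theorem}\label{bmoa}
For $g\in H^\infty$, $g\not\equiv0$, the range of $S_g:BMOA_0\to BMOA_0$ is closed if and
only if the equivalent conditions (ii)--(iv) of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
Assume (iv). By \eqref{local}, the weight
$\omega(z)=1-|\psi_b(z)|^2=(1-|z|^2)|\psi_b'(z)|$ satisfies $\omega(a)\le C\omega(z)$ for
$z\in\Delta(a)$, with an absolute constant $C$. Apply Lemma \ref{divide} with $q=2$,
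$h=f'$, $\omega_1=\omega$ and $\omega_2=C\omega$. The supremum over $b\in\D$ gives
\eqref{below}.

Conversely, assume \eqref{below}. The choice $b=a$ in the definition of the norm shows
that $\|\varphi_a\|_*^2\ge\iint_\D(1-|w|^2)\,dA(w)=\frac12$. Therefore
\[
\frac{\kappa^2}2\le\|S_g\varphi_a\|_*^2\le\iint_\D|g|^2|\psi_a'|^2\,dA
=\iint_\D|g\circ\psi_a|^2\,dA\le\sigma_\eta(a)^2+1-\eta^2 ,
\]
and (iv) follows on taking $\eta$ close to $1$.
\end{proof}

\begin{remark}
Replacing $1-|\psi_b|^2$ by $(1-|\psi_b|^2)^s$, $s>0$, in the definition of $BMOA$ gives
the space $Q_s$, which is also treated in \cite{Panteris}. The same proof applies, with
$C^s$ in place of $C$ and $\frac1{s+1}$ in place of $\frac12$.
\end{remark}

\section{The closed range criterion on Besov spaces}

Finally we recover the result of \cite[Section 4]{Panteris}: for $1<p<\infty$ and
$g\in H^\infty$, $g\not\equiv0$, conditions (ii)--(iv) of Theorem \ref{main} hold exactly
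when $S_g$ has closed range on $B_0^p$.

Assume (iv). By \eqref{local}, the weight $\omega(z)=(1-|z|^2)^{p-2}$ satisfies
$\omega(a)\le C\omega(z)$ for $z\in\Delta(a)$, where $C$ depends only on $p$. Lemma
\ref{divide} with $q=p$, $h=f'$, $\omega_1=\omega$ and $\omega_2=C\omega$ gives
\eqref{below}.

Conversely, assume \eqref{below}. By \eqref{mobius} and the substitution $w=\psi_a(z)$,
we have $\|\varphi_a\|_{B^p}^p=1/(p-1)$ and
\[
\|S_g\varphi_a\|_{B^p}^p=\iint_\D|g(\psi_a(w))|^p(1-|w|^2)^{p-2}\,dA(w)
\le\frac{\sigma_\eta(a)^p+(1-\eta^2)^{p-1}}{p-1}.
\]
Thus $\kappa^p\le\sigma_\eta(a)^p+(1-\eta^2)^{p-1}$ for all $a\in\D$, which gives (iv)
when $\eta$ is close to $1$.

\end{document}
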